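\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{\N^{\N}}}
\newcommand{\Cp}{\operatorname{C}_{\mathrm{p}}}
\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\sub}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sfin}{\mathsf{S}_{\mathrm{fin}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[The Quasinormal Convergence Theorem]
{A direct proof of the Quasinormal Convergence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54C35; Secondary 54D20, 26A03}

\begin{document}

\begin{abstract}
We give a short proof, from the definitions, of the Quasinormal Convergence
Theorem of Tsaban and Zdomskyy: a real set is a QN space exactly when all of its
Borel images in the Baire space are bounded. The proof consists of one
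elementary lemma, used twice. It needs no covering property and no earlier
theorem on QN spaces. The $\alpha_1$ form of the theorem, and Rec{\l}aw's theorem
that Borel subsets of such spaces are $F_\sigma$, follow from the same argument.
We also record a short inductive form of Peng's proof of the last implication in
the Scheepers Diagram.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the theory of selection principles is that the convergence
of continuous functions on a space reflects the combinatorics of that space.
The Quasinormal Convergence Theorem of Tsaban and Zdomskyy~\cite{TZ} is a strong
instance: a hypothesis about \emph{continuous} functions controls all
\emph{Borel} maps of the space into the Baire space.

The simplest proof known to us is Tsaban's~\cite{Book}. It passes from
convergence to Arhangel'ski\u{\i}'s property $\alpha_1$, then to open, closed and
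Borel covers, and finally to Borel maps, quoting earlier theorems along the way.
In Section~\ref{sec:QN} we go from the hypothesis to the conclusion directly.
This is the main purpose of the paper.

Section~\ref{sec:Peng} is independent. It shortens the presentation of another
theorem treated in~\cite{Book}, Peng's theorem on the Hurewicz property.

Throughout, spaces are nonempty, the set $\N=\{0,1,2,\dotsc\}$ is discrete, and
\emph{almost all} means all but finitely many. The characteristic function of a
set $A$ is denoted by $\chi_A$.

\section{The Quasinormal Convergence Theorem}
\label{sec:QN}

Following~\cite{Book}, call a topological space $X$ a \emph{real set} if its open
sets are countable unions of clopen sets. The space $X$ is a
\emph{QN space}~\cite{BRR} if, whenever continuous functions
$f_m\colon X\to\mathbb{R}$ converge pointwise to $0$, the convergence is
\emph{quasinormal}: there are positive numbers $\epsilon_m\to 0$ such that each
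point $x\in X$ satisfies $|f_m(x)|\le\epsilon_m$ for almost all $m$.

A subset $Y$ of the Baire space $\NN$ is \emph{bounded} by a function $g\in\NN$
if each $y\in Y$ satisfies $y(n)\le g(n)$ for almost all $n$.
A map $\Psi\colon X\to\NN$ is Borel exactly when all of its coordinates
$x\mapsto\Psi(x)(n)$ are Borel.

\begin{thm}[Tsaban--Zdomskyy~\cite{TZ}]
\label{thm:QN}
For a real set $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a QN space.
\item For each Borel map $\Psi\colon X\to\NN$, the set $\Psi[X]$ is bounded.
\end{enumerate}
\end{thm}

The original proof and Tsaban's proof~\cite[\S2]{Book} both rely on three other
results: that the function space of a QN space is $\alpha_1$~\cite{Sakai,BH};
that the Hurewicz properties for countable closed covers and for countable Borel
covers coincide~\cite[Corollary~5.3]{BRR}; and that the latter property is
equivalent to~(2)~\cite[Theorem~1]{ST}. We use none of them.

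Our ingredients have precedents. Approximating Borel maps by continuous ones
already plays a part in~\cite[\S3]{TZ}. The closest earlier work is the proof of
Bukovsk\'y and \v{S}upina~\cite[\S4]{BS}, which uses diagonal selection
principles for double sequences, and shows that Borel functions on a QN space
are quasinormal limits of continuous ones.\footnote{This description
of~\cite{BS} is from memory; we have not compared the two proofs line by line.}
Merging countably many sequences into one by means of decreasing weights is the
device in the proof that QN implies $\alpha_1$ (see~\cite[\S4.1]{TZ}), and
generating the Borel functions by limits goes back to Lebesgue and Hausdorff.
The saving here comes from applying the weights to the sets where
\emph{consecutive} integer-valued approximations disagree. A single lemma then
both collapses the Borel hierarchy and supplies the bound.

Call a function $\varphi\colon X\to\N$ \emph{approximable} if it is a pointwise
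limit of continuous functions from $X$ to $\N$. Since $\N$ is discrete, the
approximating sequence is eventually constant at each point.

\begin{lem}
\label{lem:key}
Let $\varphi_0,\varphi_1,\dotsc$ be approximable functions on a QN space $X$.
There are continuous functions $\psi_0,\psi_1,\dotsc\colon X\to\N$, each with
finite range, such that each point $x\in X$ satisfies $\varphi_n(x)=\psi_n(x)$
for almost all $n$.
\end{lem}

\begin{proof}
Write $\varphi_n=\lim_m\varphi^n_m$, with $\varphi^n_m\colon X\to\N$ continuous.
Replacing $\varphi^n_m$ by $\min\{\varphi^n_m,m\}$ does not change the limit, so
we may assume that each $\varphi^n_m$ has finite range. The sets
\[
C^n_m:=\set{x\in X}{\varphi^n_m(x)\neq\varphi^n_{m+1}(x)}
\]
are clopen, and for fixed $n$, each point lies in $C^n_m$ for only finitely many
$m$. The functions
\[
f_m:=\sum_{n=0}^\infty 2^{-n}\chi_{C^n_m}
\]
are continuous, since the series converge uniformly. They tend to $0$ pointwise:
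given $x$ and $k$, for large $m$ the point $x$ is outside
$C^0_m\cup\dots\cup C^k_m$, and then $f_m(x)\le 2^{-k}$.

Let the numbers $\epsilon_m\to0$ witness that this convergence is quasinormal.
Choose $g(n)\ge n$ with $\epsilon_m<2^{-n}$ for all $m\ge g(n)$. Fix $x\in X$.
If $n$ is large enough, then $f_m(x)\le\epsilon_m<2^{-n}$ for all $m\ge g(n)$.
Hence,
\begin{equation}
\label{eq:star}
\text{for almost all $n$,}\qquad x\notin\bigcup_{m\ge g(n)}C^n_m. \tag{$*$}
\end{equation}
For these $n$, we have
$\varphi^n_{g(n)}(x)=\varphi^n_{g(n)+1}(x)=\dots=\varphi_n(x)$.
Take $\psi_n:=\varphi^n_{g(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QN}]
$(1)\Rightarrow(2)$:
If approximable functions $\varphi_n$ converge pointwise to a function
$\varphi\colon X\to\N$, then so do the continuous functions $\psi_n$ of
Lemma~\ref{lem:key}. Thus, \emph{limits of approximable functions are
approximable}.

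Let $\cA$ be the family of sets $A\sub X$ with $\chi_A$ approximable. It is closed
under complements and finite unions (take $1-\chi_A$ and
$\max\{\chi_A,\chi_B\}$) and, by the previous paragraph, under increasing
countable unions. So $\cA$ is a $\sigma$-algebra. It contains the clopen sets,
hence the open sets, and hence all Borel sets. As finite sums of approximable
functions are approximable, every Borel function $\varphi\colon X\to\N$ is
approximable:
\[
\varphi=\lim_k\sum_{j=1}^k\chi_{\{\varphi\ge j\}}.
\]

Now let $\Psi\colon X\to\NN$ be Borel, and apply Lemma~\ref{lem:key} to its
coordinates. For each $x\in X$ and almost all $n$,
\[
\Psi(x)(n)=\psi_n(x)\le\max\psi_n[X].
\]
The function $n\mapsto\max\psi_n[X]$ bounds the set $\Psi[X]$.

$(2)\Rightarrow(1)$:
This is the usual argument~\cite[\S4.1]{TZ}. Given continuous functions $f_m$
tending to $0$ pointwise, the map
\[
\Psi(x)(n):=\min\set{k}{|f_m(x)|\le 2^{-n}\text{ for all }m\ge k}
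\]
is Borel. Let $g$ be a strictly increasing bound for its image. Put
$\epsilon_m:=2^{-n}$ for $g(n)\le m<g(n+1)$, and $\epsilon_m:=1$ for $m<g(0)$.
Then $\epsilon_m\to 0$, and each point $x$ satisfies $|f_m(x)|\le\epsilon_m$ for
almost all $m$.
\end{proof}

The proof is complete. We next read off two known results from it.

\begin{cor}[Rec{\l}aw~\cite{Rec}]
If a real set is a QN space, then all of its Borel subsets are $F_\sigma$.
\end{cor}

\begin{proof}
For a Borel set $A$, we have $\chi_A=\lim_m\psi_m$ with $\psi_m\colon X\to\N$
continuous. Then $A=\bigcup_k\bigcap_{m\ge k}\psi_m^{-1}[\{1\}]$.
\end{proof}

Let $\Cp(X)$ be the space of continuous real-valued functions on $X$, with the
pointwise topology. A countably infinite set \emph{converges} to a point if each
neighborhood of the point contains almost all of its elements. A space is
$\alpha_1$ if, whenever countably infinite sets $A_0,A_1,\dotsc$ converge to one
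point, there are cofinite subsets $B_n\sub A_n$ whose union converges to that
point. Theorem~\ref{thm:QN} is often stated in the following form. Together, the
two forms recover the equivalence of QN and $\alpha_1$, due to
Sakai~\cite{Sakai} and Bukovsk\'y--Hale\v{s}~\cite{BH}.

\begin{thm}[{Tsaban--Zdomskyy~\cite[Theorem~9]{TZ}}]
For a real set $X$, the following are equivalent:
\begin{enumerate}
\item $\Cp(X)$ is an $\alpha_1$ space.
\item For each Borel map $\Psi\colon X\to\NN$, the set $\Psi[X]$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$:
The QN property was used above only to find a function $g$ such
that~\eqref{eq:star} holds for all $x$. To find one from $\alpha_1$, let
\[
h^n_m:=\chi_{C^n_m}+2^{-n-1}3^{-m}.
\]
These continuous functions are pairwise distinct, as their fractional parts
are, and $\lim_m h^n_m=0$ for each $n$. Thus, for some $g\in\NN$, the set
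$\set{h^n_m}{n\in\N,\ m\ge g(n)}$ converges to $0$. At each point $x$, only
finitely many of its elements exceed $1$. This gives~\eqref{eq:star}.

$(2)\Rightarrow(1)$:
We follow~\cite{TZ}. Suppose that the sets $A_n=\set{f^n_m}{m\in\N}$, enumerated
without repetitions, converge to $f$. Let $g$ bound the image of the Borel map
\[
\Psi(x)(n):=\min\set{k}{|f^n_m(x)-f(x)|\le 2^{-n}\text{ for all }m\ge k},
\]
and put $B_n:=\set{f^n_m}{m\ge g(n)}$. Fix $x\in X$ and $\delta>0$. For almost
all $n$, every element of $B_n$ is within $\delta$ of $f$ at $x$. Each remaining
set $B_n$ has only finitely many exceptions. So $\bigcup_nB_n$ converges to $f$.
\end{proof}

\section{The Scheepers Diagram Last Theorem}
\label{sec:Peng}

A space is \emph{Hurewicz} if from each sequence of open covers one can select
finite subfamilies, one from each cover, so that each point is covered by the
$n$th subfamily for almost all $n$. An infinite cover is \emph{point-cofinite} if
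each point lies in almost all of its members. An \emph{$\omega$-cover} is a
family of proper subsets such that each finite set is contained in one of them.
The property $\sfin(\Gamma,\Omega)$ asserts that from each sequence of open
point-cofinite covers one can select finite subfamilies that together form an
$\omega$-cover.

The idea of the following proof is Peng's, as presented in~\cite[\S3]{Book}.
Our only change is to isolate an induction hypothesis that lets us add one point
at a time. This replaces the chain of $k$ nested choices and the reduction to
$k$-covers.

\begin{thm}[{Peng~\cite[Theorem~23]{Peng}}]
Every Hurewicz space $X$ satisfies $\sfin(\Gamma,\Omega)$.
\end{thm}

\begin{proof}
Given open point-cofinite covers $\cU_0,\cU_1,\dotsc$, choose distinct sets
$U^n_0,U^n_1,\dotsc\in\cU_n\setminus\{X\}$, and let
$V^n_m:=U^0_m\cap\dots\cap U^n_m$. For fixed $n$, each point lies in $V^n_m$ for
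almost all $m$. Call a function $g\in\NN$ \emph{$k$-good} if for each set
$F\sub X$ with $|F|\le k$, and almost all $n$, there is $m$ with
$n\le m\le g(n)$ and $F\sub V^n_m$. The identity function is $0$-good.

Suppose that $g$ is $k$-good. For each $n$, the open sets
\[
W^n_i:=\bigcap_{i\le m\le g(i)}V^n_m\qquad(i\ge n)
\]
cover $X$ (an empty intersection is $X$). By the Hurewicz property, there is
$h\in\NN$ such that, for each point $x$ and almost all $n$, some $i\ge n$
satisfies $g(i)\le h(n)$ and $x\in W^n_i$. Let $|F|\le k$ and $x\in X$. For large
$n$, take such an $i$. Since $i\ge n$ is large too, there is $m$ with
$i\le m\le g(i)$ and $F\sub V^i_m\sub V^n_m$. Then $x\in W^n_i\sub V^n_m$ and
$n\le m\le h(n)$. Thus, $h$ is $(k+1)$-good.

By induction, there is a $k$-good function $g_k$ for each $k$. Let
$g(n):=\max_{k\le n}g_k(n)$. Each finite subset of $X$ is contained, for almost
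all $n$, in a set $U^n_m$ with $m\le g(n)$. In particular,
$\set{U^n_m}{n\in\N,\ m\le g(n)}$ is an $\omega$-cover.
\end{proof}

\end{document}
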